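\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\LP}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
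\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Infinitely many particles up to the critical dimension]{Global well-posedness of the Hartree equation for infinitely many particles up to the energy-critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large perturbations of a homogeneous state $\gamma_f=f(-\Delta)$ under the nonlinear Hartree equation for density matrices. Let $2\le d\le4$, let the interaction $w$ be a finite measure with $\hat w\ge0$, and let $0\le f\le1$ be any non-increasing profile of finite density. We prove that every initial state of finite relative entropy generates a unique global solution, and that the relative free energy is conserved. This includes the delta interaction in four dimensions, which is energy-critical. For $d\ge5$ we obtain the same conclusion for energy-subcritical interactions. The result extends the three-dimensional theorem of Hadama and Hong \cite{HH}.
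\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hartree equation at positive density}

In the mean-field description of a quantum gas, the one-particle density matrix $0\le\gamma\le1$ on $L^2(\R^d)$ evolves by the nonlinear Hartree equation
\begin{equation}\label{NLH}
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad\rho_\gamma(x)=\gamma(x,x).
\end{equation}
A Fourier multiplier $\gamma_f=f(-\Delta)$ with $f(|\xi|^2)\in L^1(\R^d)$ has a constant density $\rho_f$, and is therefore stationary. Unless it vanishes, it contains infinitely many particles. The Fermi sea and the Fermi--Dirac, Bose--Einstein and Boltzmann distributions are of this form.

Lewin and Sabin \cite{LS3} initiated the study of the Cauchy problem around such states. For $w\in L^1\cap L^\infty$ they constructed global solutions at zero temperature when $d\ge2$, and at positive temperature when $d\le3$ (with a condition on $\nabla w$ if $d=3$). Their Lyapunov functional is built from the relative entropy of \cite{LS1}. Chen, Hong and Pavlovi\'c \cite{CHP} treated the delta interaction at zero temperature for $d=2,3$. At positive temperature, Hadama and Hong \cite{HH} allowed any finite measure $w$ with $\hat w\ge0$ in dimension three. They assume that $f=(S')^{-1}$ with $-S'$ operator monotone, and that $\langle\xi\rangle^{\frac32+\epsilon}f(|\xi|^2)\in L^2$. They also treat $d=1$, and they leave $d=2$ open. For the scattering of small perturbations, which we do not discuss, see \cite{LS2,CdS,BHS}.

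\subsection{Statement of the main result}

Let $d\ge2$, and let $S$ be a continuous concave function on $[0,1]$ such that
\begin{equation}\label{S}
(S')_+\in L^{d/2}(0,1).
\end{equation}
For $0<\lambda<1$ put
\[
\mu_\lambda=S'(\lambda),\qquad\sh_\lambda=-\Delta-\mu_\lambda,\qquad\Pi_\lambda=\one(\sh_\lambda<0),\qquad\gamma_f=\int_0^1\Pi_\lambda\,d\lambda .
\]
Thus $f(s)=|\{\lambda:S'(\lambda)>s\}|$ is the generalized inverse of $S'$, and \eqref{S} says exactly that $\rho_f<\infty$. Every non-increasing $f:[0,\infty)\to[0,1]$ of finite density arises in this way, up to a null set.

\begin{definition}[Relative entropy]\label{def:H}
For $0\le\gamma\le1$ let $P_\lambda=\one(\gamma>\lambda)$, and set
\begin{equation}\label{H}
\CH(\gamma)=\int_0^1e_\lambda\,d\lambda,\qquad e_\lambda=\big\||\sh_\lambda|^{1/2}(P_\lambda-\Pi_\lambda)\big\|_{\FS^2}^2,
\end{equation}
where $\FS^2$ is the Hilbert--Schmidt class. We write $\CK_f=\{0\le\gamma\le1:\CH(\gamma)<\infty\}$.
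\end{definition}

Formally, $\CH(\gamma)=-\Tr(S(\gamma)-S(\gamma_f)+\Delta(\gamma-\gamma_f))$. The integral \eqref{H} appears in \cite[(86)]{LS3} as a lower bound for the Lewin--Sabin entropy. We show in Appendix \ref{app} that the two agree whenever the latter is defined and finite. For $S(x)=\mu x$, \eqref{H} is the kinetic energy relative to the Fermi sea.

The interaction $w$ is a real even distribution with $0\le\hat w\in L^\infty$. We assume one of the following.
\begin{itemize}
\item[(Sub)] There is $p\in[1,2]$ with $p(d-2)<d$ such that $\int\hat w|\hat\varphi|^2\,d\xi\ls\|\varphi\|_{L^p}^2$.
\item[(Crit)] $d=4$ and $w$ is a finite measure.
\end{itemize}
For $d=2,3$, (Sub) holds automatically with $p=2$. For $d\ge4$, it holds if $\hat w\ls\langle\xi\rangle^{-\sigma}$ with $\sigma>d-4$, or if $w\in L^1\cap L^s$ with $s>d/4$. We write $\varrho_\gamma=\rho_\gamma-\rho_f$ and define the relative free energy by
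\[
\CF(\gamma)=\CH(\gamma)+\tfrac12\|\hat w(D)^{1/2}\varrho_\gamma\|_{L^2}^2=\CH(\gamma)+\tfrac12\int(w*\varrho_\gamma)\varrho_\gamma\,dx,\qquad D=-i\nabla.
\]
It is finite on $\CK_f$ by Proposition \ref{prop:static}. As in \cite{HH}, we formulate \eqref{NLH} through the propagator $U_V$ of $-\Delta+V(t)$; see Section \ref{sec:prelim}.

\begin{definition}[Solutions]\label{def:sol}
A family $\gamma(t)\in\CK_f$, $t\in I\ni0$, is a solution of \eqref{NLH} if $\CH(\gamma(t))$ is locally bounded, $\varrho_\gamma$ is measurable in $(t,x)$, and
\[
\gamma(t)=U_V(t,0)\gamma(0)U_V(t,0)^*,\qquad V=w*\varrho_\gamma .
\]
In the case \textup{(Crit)} we also require $\varrho_\gamma\in L^2_{\rm loc}(I;H^1)$.
\end{definition}

\begin{theorem}\label{main}
Let $d\ge2$, let $S$ be continuous and concave with \eqref{S}, and let $0\le\hat w\in L^\infty$ satisfy \textup{(Sub)} or \textup{(Crit)}. For every $\gamma_0\in\CK_f$, equation \eqref{NLH} has a unique global solution with $\gamma(0)=\gamma_0$, and $\CF(\gamma(t))=\CF(\gamma_0)$ for all $t\in\R$.
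\end{theorem}

Recall from \cite{LS3,HH} that $S$ is \emph{$\CH$-admissible} if, in addition to the above, $-S'$ is operator monotone on $(0,1)$, $S'(0^+)=+\infty$ and $S'(1^-)\le0$.

\begin{corollary}\label{cor}
Let $2\le d\le4$, let $w$ be a finite measure with $\hat w\ge0$, and let $S$ be $\CH$-admissible. Then Theorem \ref{main} holds with $\CH$, $\CK_f$ and $\CF$ defined through the relative entropy of Lewin and Sabin.
\end{corollary}

\begin{remark}
$(i)$ For $d=3$ the corollary is the main theorem of \cite{HH} without its decay assumption on $f$. For $d=2$ it answers the question left open there. Theorem \ref{main} also removes operator monotonicity, and it lifts the restriction $d\le3$ of \cite{LS3} at positive temperature. To our knowledge the delta interaction in $d=4$ had not been treated for large data, even at zero temperature.

$(ii)$ For arbitrary finite measures, $d=4$ is the last dimension in which such a statement makes sense. For $d\ge5$ the delta interaction is energy-supercritical and $\CF$ need not be finite on $\CK_f$: take $S=0$ and let $\gamma$ be the projection onto a function in $H^1\setminus L^4$. The condition \eqref{S} is needed for $\rho_f$ to be finite.

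$(iii)$ As in the main theorem of \cite{HH}, well-posedness means existence, uniqueness and conservation; we do not study the dependence on the data. We do not treat $d=1$, where the inequality \eqref{FLLS} below fails, nor long-range interactions with $\hat w\notin L^\infty$.
\end{remark}

The critical case rests on the following result for the equation without background.

\begin{theorem}\label{thm:crit}
Let $w$ be a finite measure on $\R^4$ with $\hat w\ge0$, and let $\fh$ be a separable Hilbert space. For every $E$ there are $T,\Lambda>0$ with the following property. If $v_0\in\dot H^1(\R^4;\fh)$ and $\|\nabla v_0\|_{L^2}\le E$, then the solution of
\[
i\partial_tv+\Delta v=(w*|v|_\fh^2)v,\qquad v(0)=v_0,
\]
exists on $[-T,T]$ and satisfies $\|\nabla v\|_{L^\infty_tL^2_x}+\|\nabla v\|_{L^4_tL^{8/3}_x}\le\Lambda$ there.
\end{theorem}

For $w=\delta$ and $\fh=\mathbb C$ this is contained in the theorem of Ryckman and Vi\c san \cite{RV}. We need $\dim\fh=\infty$ and general $w$, so we give a full proof.

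\subsection{Ideas of proof}

We regard the kernels $P_\lambda(x,y)$ as a single function $u(x)$ with values in $L^2(d\lambda\,dy)$, so that $\rho_\gamma=|u|^2$. This is a version of de Suzzoni's random field formulation \cite{dS}. As in \cite{LS3,HH}, we cut each level $\lambda$ at a frequency above its Fermi sphere, but we do so on one side of $P_\lambda$ only. This gives $u=Y+Z$ with $Y\in L^\infty$ and $Z\in H^1$, and \eqref{NLH} becomes a vector Schr\"odinger equation for $Z$ on the bounded background $Y$.

In the subcritical case we use the energy method \cite[Chapter 3]{Caz}. The free energy bounds the solutions of a regularized equation, and differences are estimated in $L^2$. No derivative falls on $Y$, which is why finite density suffices. In the critical case we show that the background is a perturbation on short time intervals, following the strategy of \cite{KOPV} for the Gross--Pitaevskii equation. A commutator estimate and the entropy bound replace smoothness of $Y$.

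For Theorem \ref{thm:crit}, we observe that only the atoms of $w$ survive at small scales. They produce a system indexed by the group that they generate, and $\hat w\ge0$ makes the pressure of this system non-negative. We prove global bounds for the system by induction on energy \cite{Bou,CKSTT,KM}, following Vi\c san's proof \cite{Vis} of the scalar theorem, which uses Dodson's long-time Strichartz estimates \cite{Dod}. We return to $w$ by a second induction, on short intervals, in the manner of Ionescu and Pausader \cite{IP}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} recalls linear estimates. Section \ref{sec:static} describes states of finite entropy, and Section \ref{sec:linear} follows them along linear flows. Section \ref{sec:crit} proves Theorem \ref{thm:crit} and is needed only for (Crit). Section \ref{sec:proof} proves Theorem \ref{main}. Appendix \ref{app} compares the two entropies and proves Corollary \ref{cor}.

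\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Functions take values in separable Hilbert spaces. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the pointwise norm and inner product, antilinear in the first slot, and $\|\cdot\|_s$ for the $L^s_x$ norm. We normalize $\hat w$ so that $w*\varphi=\hat w(D)\varphi$. For dyadic $M$, we denote by $u_{\le M}=\LP_{\le M}u$, $u_{>M}$ and $u_M=u_{\le M}-u_{\le M/2}$ the usual smooth Littlewood--Paley pieces. Implicit constants may depend on $d$, $S$ and $w$.

\subsection{Strichartz estimates}
A pair $(q,r)$ is admissible if $\frac2q+\frac dr=\frac d2$, $q\ge2$ and $2\le r<\infty$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$ we have \cite{KT}
\begin{equation}\label{Str}
\|z\|_{L^q_tL^r_x}\ls\|z(t_0)\|_2+\|(i\partial_t+\Delta)z\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.
\end{equation}
The Hilbert-valued case follows from the scalar one by Minkowski's inequality.

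In the case (Sub) we may assume $p>1$ by interpolation. We then put $r=r_1=2p$ and take $(q,r)$ admissible, so that $q>2$. In the case (Crit) we put $p=2$, $(q,r)=(4,\frac83)$ and $r_1=8$. In both cases we define $q_1<\infty$ by the first of the relations
\begin{equation}\label{exp}
\tfrac1q+\tfrac1{q_1}=\tfrac12,\qquad\tfrac1r+\tfrac1{r_1}=\tfrac1p .
\end{equation}
The operator $\hat w(D)^{1/2}$ maps $L^2+L^p$ to $L^2$. By duality,
\begin{equation}\label{wmap}
\|w*\varphi\|_{L^2\cap L^{p'}}\ls\|\varphi\|_{L^2+L^p}.
\end{equation}
For a compact interval $I$ let
\[
\CS(I)=C_tL^2_x\cap L^q_tL^r_x,\qquad\CV(I)=L^1_tL^2_x\cap L^{q_1/2}_tL^{(r/2)'}_x .
\]
By H\"older's inequality, $\|Vz\|_{L^{q'}L^{r'}}\le\|V\|_{\CV}\|z\|_{L^qL^r}$. Let $V\in\CV(I)$ be real, and split $I$ into intervals on which this norm of $V$ is small. Then \eqref{Str} shows that $i\partial_tz+\Delta z=Vz+\Phi$ has a unique solution in $\CS(I)$ for data in $L^2$ and $\Phi\in L^1L^2$. This defines the unitary propagator $U_V(t,s)$.

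For $d=4$ we also use the norms
\[
\|z\|_{X}=\|\nabla z\|_{L^4_tL^{8/3}_x},\qquad\|\Phi\|_{\CN}=\|\nabla\Phi\|_{L^{4/3}_tL^{8/5}_x}.
\]
The H\"older and Sobolev inequalities give $\|z\|_{L^4L^8}\ls\|z\|_X$ and
\begin{equation}\label{4D}
\|Vz\|_{\CN}\ls\|V\|_{L^2\dot H^1}\|z\|_X,\qquad\|\langle z_1,z_2\rangle\|_{L^2\dot H^1}\ls\|z_1\|_X\|z_2\|_X .
\end{equation}

\section{States of finite relative entropy}\label{sec:static}

\subsection{A Lieb--Thirring inequality}
We use the following result of Frank, Lewin, Lieb and Seiringer \cite[Theorem 2.1]{FLLS}. Let $d\ge2$, $\mu\ge0$, $\sh=-\Delta-\mu$, $\Pi=\one(\sh<0)$ and $\rho_0=\rho_\Pi$. If $-\Pi\le Q\le\Pi^\perp$, then
\begin{equation}\label{FLLS}
\Tr|\sh|^{\frac12}(\Pi^\perp Q\Pi^\perp-\Pi Q\Pi)|\sh|^{\frac12}\gtrsim\int\Big((\rho_0+\rho_Q)^{1+\frac2d}-\rho_0^{1+\frac2d}-\tfrac{d+2}d\rho_0^{\frac2d}\rho_Q\Big)dx
\end{equation}
whenever the left side is finite. If $Q+\Pi$ is a projection, the left side equals $\||\sh|^{1/2}Q\|_{\FS^2}^2$.

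Set $\kappa_\lambda=(1+2(\mu_\lambda)_+)^{1/2}$. By \eqref{S}, $\int_0^1\kappa_\lambda^d\,d\lambda<\infty$. We often omit the index $\lambda$.

\begin{lemma}\label{lem:LT}
Let $Q=P_\lambda-\Pi_\lambda$, and let $m_1,m_2$ be Fourier multipliers bounded by $1$ and supported in $|\xi|\le2\kappa$. Then $\|\rho_{m_1Qm_2^*}\|_2\ls\kappa^{\frac d2-1}e_\lambda^{1/2}$.
\end{lemma}

\begin{proof}
By polarization we may take $m_1=m_2=m$. If $\mu_\lambda<0$ we replace it by $0$, which lowers $e_\lambda$. The operator $mQm^*$ lies between $-\Pi$ and $\Pi^\perp$, and for it the left side of \eqref{FLLS} is at most $e_\lambda$. Moreover $\rho_0+|\rho_{mQm^*}|\ls\kappa^d$. The second derivative of $s^{1+2/d}$ is $\gtrsim\kappa^{2-d}$ for $0<s\ls\kappa^d$. Hence the integrand in \eqref{FLLS} is $\gtrsim\kappa^{2-d}\rho_{mQm^*}^2$.
\end{proof}

\subsection{Density matrices as vector-valued functions}
Let $\fh=L^2((0,1)\times\R^d)$. We identify a family of operators $A=(A_\lambda)$ having kernels $A_\lambda(x,y)$ with the $\fh$-valued function $x\mapsto A_\cdot(x,\cdot)$. Likewise, a single $A_\lambda$ is an $L^2_y$-valued function. Multiplication from the left acts on the variable $x$, and
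\[
|A|^2=\int_0^1\rho_{A_\lambda A_\lambda^*}\,d\lambda,\qquad\|A_\lambda\|_2=\|A_\lambda\|_{\FS^2}.
\]
In particular $\rho_\gamma=|P|^2$, because $\gamma=\int_0^1P_\lambda\,d\lambda$. We put
\[
\|z\|_{H^1_\kappa}^2=\int_0^1\big(\|\nabla z_\lambda\|_2^2+\kappa_\lambda^2\|z_\lambda\|_2^2\big)\,d\lambda .
\]
A \emph{cutoff} is a family of radial multipliers $0\le m_\lambda\le1$, equal to $1$ for $|\xi|\le\kappa_\lambda$ and to $0$ for $|\xi|>2\kappa_\lambda$. Let $A=mB$, where $m$ is a cutoff and $\|B_\lambda\|\le1$ in operator norm. Then
\begin{equation}\label{low}
|A_\lambda(x)|^2\le\rho_{m_\lambda^2}\ls\kappa_\lambda^{d},\qquad|\nabla A_\lambda(x)|^2\ls\kappa_\lambda^{d+2}.
\end{equation}
The Cauchy--Schwarz inequality in $\lambda$ therefore gives
\begin{equation}\label{prod}
\|\langle A,z\rangle\|_{H^1}\ls\|z\|_{H^1_\kappa}.
\end{equation}
Let $\Gamma_\lambda=\one(|D|\le\kappa_\lambda)$ be the sharp cutoff, and let $C_f^2=\int_0^1\rho_{\Gamma_\lambda}\,d\lambda\ge\rho_f$.

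\begin{proposition}\label{prop:static}
Let $\gamma\in\CK_f$, $Y=\Gamma P$ and $Z=(1-\Gamma)P$.
\begin{enumerate}
\item[$(i)$] $|Y|\le C_f$ and $\|\nabla Z_\lambda\|_2^2+\kappa_\lambda^2\|Z_\lambda\|_2^2\le4e_\lambda$.
\item[$(ii)$] $\||mP|^2-\rho_f\|_{H^1}\ls\CH(\gamma)^{1/2}$ for every cutoff $m$.
\item[$(iii)$] $\|\varrho_\gamma-|Z|^2\|_{H^1}\ls\CH(\gamma)^{1/2}$.
\item[$(iv)$] The current $j_\lambda=2\im\langle P_\lambda,\nabla P_\lambda\rangle$ satisfies $\|j_\lambda\|_{L^1+L^2}\ls\kappa_\lambda^d+e_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $Z=(1-\Gamma)Q$, and $\kappa^2\le|\xi|^2\le2(|\xi|^2-\mu)$ for $|\xi|>\kappa$. With \eqref{low}, this gives $(i)$.

Next, $mPm=\Pi+mQm$. The function $\rho_{mQm}$ has frequencies $|\xi|\le4\kappa$, so Lemma \ref{lem:LT} gives $\|\rho_{mQm}\|_{H^1}\ls\kappa^{d/2}e_\lambda^{1/2}$. Integration in $\lambda$ yields $(ii)$. Item $(iii)$ follows from $(i)$, $(ii)$, \eqref{prod} and
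\[
\varrho_\gamma=(|Y|^2-\rho_f)+2\re\langle Y,Z\rangle+|Z|^2 .
\]

For $(iv)$, note that $\langle Y_\lambda,\nabla Y_\lambda\rangle=\rho_{\nabla\Gamma Q\Gamma}$, because $\rho_{\nabla\Pi}=0$. By Lemma \ref{lem:LT} its $L^2$ norm is $\ls\kappa^{d/2}e_\lambda^{1/2}$. The two mixed terms obey the same bound by \eqref{low}. Finally $\|\langle Z_\lambda,\nabla Z_\lambda\rangle\|_1\ls e_\lambda$.
\end{proof}

Define $\zeta_\gamma=(\rho_\gamma^{1/2}-C_f)_+$. Then
\begin{equation}\label{zeta}
\zeta_\gamma\le|Z|\qquad\text{and}\qquad\zeta_\gamma\le|\varrho_\gamma|^{1/2}.
\end{equation}
Since $H^1\subset L^{2p}$, the proposition shows that $\|\varrho_\gamma\|_{L^2+L^p}\le C(E)$ when $\CH(\gamma)\le E$. In the case (Sub) the embedding is subcritical, so $\|Z(\cdot+y)-Z\|_{2p}\ls|y|^\theta\|Z\|_{H^1}$ for some $\theta\in(0,1)$. Hence, in that case,
\begin{equation}\label{sub}
\|\zeta_\gamma\|_{r_1}+\|w*\varrho_\gamma\|_{L^2\cap L^{p'}}+\sup_{y\ne0}|y|^{-\theta}\|\varrho_\gamma(\cdot+y)-\varrho_\gamma\|_{L^2+L^p}\le C(E).
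\end{equation}
In the case (Crit) we have $L^2_tH^1_x\subset L^2_tL^4_x$, so \eqref{zeta} bounds $\|\zeta_\gamma\|_{L^4L^8}^2$ by $\|\varrho_\gamma\|_{L^2H^1}$. In both cases, every solution satisfies on compact intervals
\begin{equation}\label{class}
V\in\CV(I),\qquad\zeta_\gamma\in L^{q_1}_tL^{r_1}_x .
\end{equation}

\section{Density function estimates for linear flows}\label{sec:linear}

\subsection{The equation for the high frequency part}
Fix $\gamma_0\in\CK_f$, with associated $P$, $Y_0=\Gamma P$ and $Z_0=(1-\Gamma)P$. Put $Y(t)=e^{it\Delta}Y_0$. The free flow preserves $\CH$, so Proposition \ref{prop:static} gives
\begin{equation}\label{Y}
|Y(t,x)|\le C_f,\qquad\||Y(t)|^2-\rho_f\|_{H^1}\ls\CH(\gamma_0)^{1/2}.
\end{equation}
For real $V\in\CV(I)$ let $U(t)=U_V(t,0)$, $\gamma(t)=U(t)\gamma_0U(t)^*$ and $u(t)=U(t)P$. Then
\[
P_\lambda(t):=\one(\gamma(t)>\lambda)=u_\lambda(t)u_\lambda(t)^*,\qquad\rho_{\gamma(t)}=|u(t)|^2 .
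\]
Since $VY\in L^1_tL^2_x$, there is a unique $Z\in\CS(I)$ with
\begin{equation}\label{Z}
i\partial_tZ+\Delta Z=V(Y+Z),\qquad Z(0)=Z_0 .
\end{equation}
We have $u=Y+Z$. Indeed, for $\varphi\in L^2$, the functions $u_\lambda\varphi$ and $(Y_\lambda+Z_\lambda)\varphi$ solve the same scalar Cauchy problem.

We call $V$ \emph{smooth} if $V\in L^\infty(I;H^k)$ for all $k$. If $V$ is smooth and $e_\lambda(0)<\infty$, then $Z_\lambda\in C(I;H^1)$ by \eqref{Z} and \eqref{low}.

\subsection{Variation of the relative entropy}

\begin{proposition}\label{prop:var}
If $V$ is smooth, then $\CH(\gamma(t))$ is bounded on $I$. The current $j=\int_0^1j_\lambda\,d\lambda$ of $\gamma(t)$ belongs to $L^\infty(I;L^1+L^2)$, and
\[
\partial_t\rho_\gamma+\nabla\cdot j=0,\qquad\CH(\gamma(t))=\CH(\gamma_0)-\int_0^t\!\!\int\nabla V\cdot j\,dx\,ds .
\]
\end{proposition}

\begin{proof}
\textbf{(Step 1. A static identity)} Fix $\lambda$, and let $P$ be a projection with $e_\lambda<\infty$. For real $V\in H^k$ with $k>\frac d2+1$, we claim that
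\begin{equation}\label{static}
2\im\big\langle|\sh|^{\frac12}(P-\Pi),\,|\sh|^{\frac12}(VP-\Pi V)\big\rangle_{\FS^2}=-\int\nabla V\cdot j_\lambda\,dx .
\end{equation}
The operators $\langle D\rangle VP=\langle D\rangle V(Y_\lambda+Z_\lambda)$ and $\langle D\rangle\Pi V$ are Hilbert--Schmidt, with norms controlled by $\|V\|_{H^k}$. So both sides are continuous in $V$, and we may assume $V\in C_c^\infty$. Then $\sh\Pi V$ is trace class and has real trace. Write
\[
P-\Pi=\Pi^\perp P-\Pi P^\perp,\qquad VP-\Pi V=\Pi^\perp VP-\Pi VP^\perp .
\]
If $(\varphi_i)$ is an orthonormal basis of the range of $P$, the inner product in \eqref{static} equals
\[
\sum_i\langle\varphi_i,\sh\Pi^\perp V\varphi_i\rangle-\Tr(P^\perp\sh\Pi VP^\perp)=\sum_i\langle\varphi_i,\sh V\varphi_i\rangle-\Tr(\sh\Pi V),
\]
in the sense of forms. Since $\im\langle\varphi_i,\sh V\varphi_i\rangle=-\int\nabla V\cdot\im(\bar\varphi_i\nabla\varphi_i)$, the claim follows.

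\textbf{(Step 2. Differentiation in time)} Let $B(t)=U(t)P_\lambda-\Pi U(t)=(P_\lambda(t)-\Pi)U(t)$. Then
\[
i\partial_tB+\Delta B=VU(t)P_\lambda-\Pi VU(t)=(VP_\lambda(t)-\Pi V)U(t).
\]
The middle expression lies in $L^\infty_tH^1_x$, because $U(t)P_\lambda=Y_\lambda(t)+Z_\lambda(t)$. By Duhamel's formula, $e_\lambda(t)=\||\sh|^{1/2}B(t)\|_{\FS^2}^2$ is finite and absolutely continuous. By \eqref{static},
\[
e_\lambda'(t)=-\int\nabla V\cdot j_\lambda(t)\,dx .
\]
Proposition \ref{prop:static}$(iv)$ and Gronwall's inequality give $e_\lambda(t)\le C(e_\lambda(0)+\kappa_\lambda^d)$, with $C$ independent of $\lambda$. We may therefore integrate in $\lambda$. The same applies to the continuity equation satisfied by each $u_\lambda\in C_tH^1_{\rm loc}$.
\end{proof}

\subsection{The critical density estimate}
In four dimensions, the background contributes little to the density on a short interval.

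\begin{proposition}\label{prop:key}
Let $d=4$, $0\in I$ and $|I|\le1$. Let $V$ be smooth, with $\|V\|_{L^2(I;H^1)}\le A$ and $\sup_I\CH(\gamma(t))\le E$. Then $z(t)=U(t)Z_0$ satisfies
\[
\|z\|_{X(I)}\le C(A,E),\qquad\big\|\varrho_\gamma-|z|^2\big\|_{L^2(I;H^1)}\le C(A,E)|I|^{1/2}.
\]
\end{proposition}

\begin{proof}
Constants may depend on $A$ and $E$. Let $\chi_\lambda=\chi_0(D/\kappa_\lambda)$ be a cutoff with $\chi_0$ smooth. Put
\[
y=U(t)Y_0,\qquad b=(1-\chi)y,\qquad\text{so that}\quad u=\chi y+b+z .
\]
For a single level write $\|\varphi\|_\lambda=\|\nabla\varphi\|_{\CS(I)}+\kappa_\lambda\|\varphi\|_{\CS(I)}$. By \eqref{Str}, \eqref{4D} and subdivision of $I$, we have $\|z_\lambda\|_\lambda\ls e_\lambda(0)^{1/2}$.

The norm $\|b_\lambda\|_\lambda$ is finite, since $b=(1-\chi)(y-Y)$ and $V$ is smooth. Moreover $b(0)=0$ and
\[
i\partial_tb+\Delta b=(1-\chi)Vb+V\chi b+[V,\chi]\chi y .
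\]
In Fourier variables, $[V,\chi]\chi$ has a kernel proportional to $\hat V(\xi-\eta)(\chi(\eta)-\chi(\xi))\chi(\eta)$. For $|\eta|\le2\kappa$ we have $(\kappa+|\xi|)|\chi(\eta)-\chi(\xi)|\ls|\xi-\eta|$. Since $y_\lambda$ has operator norm at most $1$, it follows that
\[
\|\nabla[V,\chi]\chi y_\lambda\|_2+\kappa\|[V,\chi]\chi y_\lambda\|_2\ls\kappa^2\|\nabla V\|_2 .
\]
The multipliers $\chi_\lambda$ are uniformly bounded on every $L^s$. The same subdivision therefore gives $\|b_\lambda\|_\lambda\ls\kappa_\lambda^2|I|^{1/2}$. We square these bounds, integrate in $\lambda$, and use Minkowski's inequality:
\[
\|z\|_X+\|z\|_{\CS}+\|z\|_{L^\infty H^1_\kappa}\ls1,\qquad\|b\|_X+\|b\|_{\CS}+\|b\|_{L^\infty H^1_\kappa}\ls|I|^{1/2}.
\]
Now $\chi y=\chi u-\chi z$, and hence
\[
\varrho_\gamma-|z|^2=\big(|\chi u|^2-\rho_f\big)-\re\langle\chi u+\chi y,\chi z\rangle+2\re\langle\chi y,b+z\rangle+\re\langle b,b+2z\rangle .
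\]
The first term is bounded in $L^\infty_tH^1_x$ by Proposition \ref{prop:static}$(ii)$, applied to $\gamma(t)$. The next two are bounded in $L^\infty_tH^1_x$ by \eqref{prod}. The last is $O(|I|^{1/2})$ in $L^2_tH^1_x$, by \eqref{4D} and the inclusion $L^4L^{8/3}\cdot L^4L^8\subset L^2L^2$.
\end{proof}

\section{The energy-critical equation without background}\label{sec:crit}

In this section $d=4$ and $w$ is a finite measure with $\hat w\ge0$. We may assume $\fh=\ell^2(\mathbb N)$.

\subsection{The limit system and the local theory}
Let $G\subset\R^4$ be the countable group generated by the atoms of $w$. Write $w=\sum_{g\in G}a(g)\delta_g+w^c$, where $w^c$ has no atoms. The sequence $a\in\ell^1(G)$ is even. It is also positive definite:
\begin{equation}\label{pd}
\sum_{g,h}a(g-h)c_gc_h\ge0\qquad\text{for real }c\in\ell^2(G).
\end{equation}
To see this for finitely supported $c$, insert $\varphi=\sum_gc_g\epsilon^{-2}\psi((\cdot-g)/\epsilon)$ into $\int(w*\varphi)\varphi\ge0$, with $\psi\in C_c^\infty$ real, and let $\epsilon\to0$.

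We consider the equation
\begin{equation}\label{W}
i\partial_tu+\Delta u=F_W(u):=(W*|u|^2)u\qquad\text{on }\X
\end{equation}
in two settings. Either $\X=\R^4$ and $W$ is a measure with $\hat W\ge0$ and total variation $\|W\|\le\|w\|$, or
\[
\X=\X_\infty:=\R^4\times G,\qquad W=W_\infty:=\delta_0\otimes a .
\]
We call the second case the \emph{limit system}. It reads $i\partial_tu_g+\Delta u_g=\sum_ha(g-h)|u_h|^2u_g$. On $\X_\infty$, Lebesgue norms use counting measure on $G$. The inclusions between the spaces $\ell^s(G)$ show that the Strichartz and Sobolev inequalities hold on $\X_\infty$.

Write $F_W(u_1,u_2,u_3)=(W*\re\langle u_1,u_2\rangle)u_3$. By the H\"older and Young inequalities,
\begin{gather}
\|F_W(u_1,u_2,u_3)\|_\CN\ls\|W\|\,\|u_1\|_X\|u_2\|_X\|u_3\|_X,\label{tri}\\
\|F_W(u)\|_\CN\ls\|u\|_{L^4L^8}^2\|u\|_X,\qquad\|\nabla F_W(u)\|_{L^1L^2}\ls\|u\|_{L^4L^8}^2\|\nabla u\|_{L^2L^4}.\label{tri2}
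\end{gather}
We call $\|u\|_{L^4_t(I;L^8_x)}$ the \emph{size} of $u$ on $I$. The usual contraction and subdivision arguments give the following facts, uniformly in $W$.
\begin{itemize}
\item[(a)] Data in $\dot H^1$ have a unique maximal solution, locally in $C_t\dot H^1\cap X$. Small data have global solutions of small size. The size is infinite near any finite endpoint of the lifespan.
\item[(b)] The energy $\CE_W(u)=\|\nabla u\|_2^2+\frac12\int(W*|u|^2)|u|^2\ge\|\nabla u\|_2^2$ is conserved. The energy and the size control all admissible norms of $\nabla u$.
\item[(c)] (Stability) Suppose that $\tilde u\in C(I;\dot H^1)$, that $\|\tilde u\|_{X(I)}\le\Lambda$, and that
\[
\epsilon:=\|u(t_0)-\tilde u(t_0)\|_{\dot H^1}+\|(i\partial_t+\Delta)\tilde u-F_W(\tilde u)\|_{\CN(I)}\le\epsilon_0(\Lambda).
\]
Then the solution $u$ exists on $I$, and $\|u-\tilde u\|_{X\cap L^\infty\dot H^1}\le C(\Lambda)\epsilon$.
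\end{itemize}
For the conservation in (b), note that $j=2\im\langle u,\nabla u\rangle$ and $\nabla|u|^2$ lie in $L^2_{t,x}$, and that $\partial_t|u|^2=-\nabla\cdot j$. The two parts of $\CE_W$ thus have time derivatives $\mp\int\nabla(W*|u|^2)\cdot j$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $u$ be a solution with energy at most $E$ and size $1$ on a compact interval $J$. There are $t\in J$, $x\in\X$ and $M\ge c|J|^{-1/2}$ such that $|u_M(t,x)|\ge cM$, where $c=c(E)>0$.
\end{lemma}

\begin{proof}
Let $\beta=\sup_{t\in J}\sup_{M>M_0}M^{-1}\|u_M(t)\|_\infty$. Let $\mathfrak M$ be the Hardy--Littlewood maximal function of $|\nabla u|$ in the $\R^4$ variable. We have $|u_M|\ls\min(\beta M,M^{-1}\mathfrak M)$ for $M>M_0$. Summation gives Hedberg's bound $|u_{>M_0}|\ls(\beta\mathfrak M)^{1/2}$. With Bernstein's inequality for $u_{\le M_0}$,
\[
1\ls|J|^{1/4}M_0^{1/2}\|\nabla u\|_{L^\infty L^2}+\beta^{1/2}\|\nabla u\|_{L^2L^4}^{1/2}.
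\]
Take $M_0$ to be a small multiple of $|J|^{-1/2}$ and use (b).
\end{proof}

\subsection{Removing one profile}
We treat two kinds of sequences $(\X_n,W_n)$ at once.
\begin{itemize}
\item[(A)] $(\X_n,W_n)=(\X_\infty,W_\infty)$, and $p_n(g)=(0,g)$.
\item[(B)] $\X_n=\R^4$, $W_n$ is the image of $w$ under $x\mapsto M_nx$ with $M_n\to\infty$, and $p_n(g)=M_ng$.
\end{itemize}
In both cases $p_n:G\to\X_n$ is a homomorphism, and $W_n=\sum_ga(g)\delta_{p_n(g)}+W_n^c$. Balls of fixed radius around $p_n(g)$ and $p_n(h)$, $g\ne h$, are eventually disjoint. The $|W_n^c|$-measure of balls of fixed radius tends to $0$, uniformly in the center. We abbreviate $F_n$, $\CE_n$, $F_\infty$, $\CE_\infty$ in the obvious way.

Choose finite sets $G_n\uparrow G$ and radii $R_n\to\infty$ such that the balls $B(p_n(g),2R_n)$, $g\in G_n$, are disjoint. Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For functions $\phi$ on $\X_\infty$ define
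\[
\iota_n\phi=\sum_{g\in G_n}\big(\chi(\cdot/R_n)\phi_g\big)(\cdot-p_n(g)).
\]
By Hardy's inequality, $\iota_n$ is uniformly bounded on $\dot H^1$, $X$ and $\CN$. \emph{Test functions} are smooth and compactly supported, and have finitely many nonzero components. They are dense in these three spaces.

\begin{lemma}\label{lem:profile}
Let $u_n^0$ be bounded in $\dot H^1(\X_n;\fh)$, with $|(u_n^0)_1(0)|\ge c>0$, where $(u_n^0)_1$ is the Littlewood--Paley piece at frequency $1$. After passing to a subsequence and applying linear isometries $J_n:\fh\to\fh$, we can write $u_n^0=\iota_n\phi+r_n$ with $0\ne\phi\in\dot H^1(\X_\infty;\fh)$, in such a way that the following hold.
\begin{enumerate}
\item[$(i)$] $\CE_n(u_n^0)=\CE_\infty(\phi)+\CE_n(r_n)+o(1)$.
\item[$(ii)$] Suppose that the solution $v$ of the limit system with data $\phi$ is global and has finite size. Suppose that the solutions $z_n$ of \eqref{W} with data $r_n$ have bounded size on intervals $I_n\ni0$. Then, for large $n$, the solutions with data $u_n^0$ exist and have bounded size on $I_n$.
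\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(Step 1. Extraction)} Enumerate as $\alpha_{n,1},\alpha_{n,2},\dots\in\fh$ the vectors $\int\psi(x)u_n^0(x+p_n(g))\,dx$, where $g\in G$ and $\psi$ runs over a countable dense set of scalar test functions. The Gram--Schmidt procedure gives an isometry $J_n$ that sends each $\alpha_{n,k}$ into the span of the first $2k$ basis vectors. We replace $u_n^0$ by $J_nu_n^0$. Along a subsequence, $\alpha_{n,k}$ now converges in norm for every $k$. Together with the $H^1_{\rm loc}$ bound, this implies that $u_n^0(\cdot+p_n(g))$ converges in $L^2_{\rm loc}(\R^4;\fh)$ to some $\phi_g$.

By lower semicontinuity on disjoint balls, $\phi\in\dot H^1(\X_\infty)$. The lower bound at frequency $1$ passes to the limit, so $\phi\ne0$. With $r_n=u_n^0-\iota_n\phi$, and by interpolation with the $L^4$ bound,
\begin{equation}\label{rn}
r_n(\cdot+p_n(g))\to0\quad\text{in }L^3_{\rm loc}\text{ for every }g .
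\end{equation}

\textbf{(Step 2. Reduction to one atom)} Let $\psi$ be a test function, and let $\Omega_n$ be the spatial support of $\iota_n\psi$. It lies in a fixed number of balls of fixed radius. For $1<s<\infty$, Jensen's inequality gives
\[
\|\one_{\Omega_n}(W_n^c*\varphi)\|_s^s\le\|w\|^{s-1}\sup_y|W_n^c|(\Omega_n-y)\,\|\varphi\|_s^s=o(1)\|\varphi\|_s^s .
\]
By duality the same bound holds for $W_n^c*(\one_{\Omega_n}\varphi)$. We use this with $s=2,4$ in the proof of \eqref{tri}. It shows that the contribution of $W_n^c$ to a trilinear term tends to $0$ in $\CN$ if one entry is $\iota_n\psi$ and the others are bounded in $X$. The same is true of quartic terms in the energy. Moreover, the atoms outside a large finite set have small total mass, so their contribution is uniformly small. In the limits below it therefore suffices to consider one atom $\delta_{p_n(g)}$ at a time. For a single atom, all terms are pointwise products of translates.

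In particular, $\CE_n(\iota_n\psi)\to\CE_\infty(\psi)$. Likewise $F_n(\iota_n\psi)-\iota_nF_\infty(\psi)\to0$ in $\CN$ for space-time test functions. By \eqref{tri} and density,
\begin{equation}\label{Fiota}
\|F_n(\iota_nv)-\iota_nF_\infty(v)\|_\CN\to0\qquad\text{for every }v\in X .
\end{equation}

\textbf{(Step 3. Proof of $(i)$)} By density, it is enough to show that the mixed terms in $\CE_n(\iota_n\psi+r_n)$ vanish in the limit for a test function $\psi$. For the kinetic term, integrate by parts and use \eqref{rn}. For one atom, a mixed quartic term is an integral over finitely many balls. Its integrand is a bounded function times one, two or three translates of $r_n$. It tends to $0$ by \eqref{rn}.

\textbf{(Step 4. The remainder vanishes locally)} Fix $g$ and let $z=z_n(\cdot+p_n(g))$. All time integrals below are restricted to $I_n$. The continuity equation gives
\[
\|\chi(\cdot/R)z(t)\|_2\le\|\chi(\cdot/R)z(0)\|_2+C|t|/R .
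\]
Let $n\to\infty$ and then $R\to\infty$. It follows that $z\to0$ in $L^2_{t,x}$ on bounded sets. Interpolating with the $L^4L^8$ bound, we get the same in $L^2_tL^4_x$.

By (b) and \eqref{tri2}, $\nabla F_n(z_n)$ is bounded in $L^1L^2$. The local smoothing estimate \cite{CS} states that $\|\varphi\,e^{it\Delta}h\|_{L^2_tH^{1/2}_x}\ls_\varphi\|h\|_2$ for $\varphi\in C_c^\infty(\R^{1+4})$. Hence $\nabla z$ is locally bounded in $L^2_tH^{1/2}_x$. By interpolation, $\nabla z\to0$ in $L^2_{t,x}$ on bounded sets.

We claim that
\begin{equation}\label{cross}
\|F_n(\iota_nv+z_n)-F_n(\iota_nv)-F_n(z_n)\|_{\CN(I_n)}\to0 .
\end{equation}
We may take $v$ to be a test function and consider one atom. The gradient of each term is then bounded by a finite sum of translates of
\[
\one_\Omega\big(|z|+|\nabla z|+|z||z'|+|z||\nabla z'|\big).
\]
Here $\Omega$ is a fixed bounded set in space-time, and $z,z'$ are translates of $z_n$ as above. This tends to $0$ in $L^{4/3}L^{8/5}$, because $\one_\Omega\nabla z\to0$ in $L^2L^2$, $\one_\Omega z\to0$ in $L^2L^4$, and $\one_\Omega(|z'|+|\nabla z'|)$ is bounded in $L^4L^{8/3}$.

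\textbf{(Step 5. Proof of $(ii)$)} Let $v_n$ solve $(i\partial_t+\Delta)v_n=\iota_nF_\infty(v)$ with $v_n(0)=\iota_n\phi$. Then $\|v_n-\iota_nv\|_X\to0$. Indeed, $v_n-\iota_nv$ depends linearly on the pair $(\phi,F_\infty(v))\in\dot H^1\times\CN$, with a uniform bound. If this pair is replaced by test functions, then for large $n$ the difference is a finite sum of translates of $(1-\chi(\cdot/R_n))v_g$, which tends to $0$ in $X$.

By \eqref{Fiota} and \eqref{cross}, $\tilde u_n=v_n+z_n$ solves \eqref{W} up to an error that tends to $0$ in $\CN(I_n)$. It is bounded in $X(I_n)$ and has data $u_n^0$. Now apply (c).
\end{proof}

\subsection{Global bounds for the limit system}

\begin{proposition}\label{prop:limit}
All solutions of the limit system are global, and their size on $\R$ is bounded in terms of their energy.
\end{proposition}

The symmetries that we use are time translation, translation in $\X_\infty$, isometries of $\fh$, and the scaling $u\mapsto\sigma u(\sigma^2t,\sigma x)$. They preserve the energy and the size.

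\begin{lemma}[A minimal counterexample]\label{lem:minimal}
If Proposition \ref{prop:limit} fails, there is a maximal solution $u$ on an interval $I^*$ with the following properties. Its size is infinite near both endpoints of $I^*$. Every sequence $u(t_n)$ has a subsequence that converges in $\dot H^1$, modulo symmetries, to a nonzero limit.
\end{lemma}

\begin{proof}
Let $E_c$ be the supremum of those $E$ for which solutions of energy at most $E$ have uniformly bounded size. Then $0<E_c<\infty$. Consider solutions $u_n$ such that
\begin{itemize}
\item $\limsup\CE_\infty(u_n)\le E_c$;
\item the sizes of $u_n$ on $t\ge0$ and on $t\le0$ both tend to infinity, or are infinite;
\item the data $u_n(0)$ satisfy the lower bound of Lemma \ref{lem:profile}.
\end{itemize}
Apply that lemma in the case (A). By $(i)$, $0<\CE_\infty(\phi)\le E_c$. If $\CE_\infty(\phi)<E_c$, then also $\limsup\CE_\infty(r_n)<E_c$, and $(ii)$ bounds the size of $u_n$. This is impossible. So $\CE_\infty(\phi)=E_c$ and $r_n\to0$, that is, $u_n(0)\to\phi$. By (a) and (c), the solution with data $\phi$ has infinite size in both time directions.

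Such a sequence exists. Take solutions with energy at most $E_c+\frac1n$ and size at least $n$. Choose an interval of size $1$ with large size on either side, and normalize by means of Lemma \ref{lem:conc}. Let $u$ be the solution whose data is the resulting limit.

Now let $t_n\in I^*$. Apply Lemma \ref{lem:conc} on the interval of size $1$ that ends at $t_n$, and normalize. We obtain copies $u_n$ of $u$ as above, in which $t_n$ has become a time $\tau_n\ge0$, and $u_n$ has size at most $1$ on $[0,\tau_n]$. Along a subsequence $u_n(0)\to\phi$. The solution $\tilde u$ with data $\phi$ has size $2$ on some compact interval $[0,\tau]$. By (c), $u_n\to\tilde u$ in $X\cap C_t\dot H^1$ on $[0,\tau]$, so $\tau_n\le\tau$ for large $n$. Along a further subsequence, $\tau_n\to\tau_*$ and $u_n(\tau_n)\to\tilde u(\tau_*)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $u$ be as in Lemma \ref{lem:minimal}. We now view $u$ as a function on $\R^4$ with values in $\ell^2(G;\fh)$, and take all norms in this sense. By \eqref{Str} and \eqref{tri2}, we have $\nabla u\in L^2L^4$ and $\nabla F(u)\in L^1L^2$ on compact intervals, where $F=F_\infty$.

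The nonlinearity is now local, and it is given by a bounded real-trilinear map on $\ell^2(G;\fh)$. Put $\CQ(u)=\sum_{g,h}a(g-h)|u_g|^2|u_h|^2$. By \eqref{pd},
\begin{equation}\label{alg}
\langle F(u),u\rangle=\CQ(u)\ge0,\qquad\re\langle F(u),\nabla u\rangle=\tfrac14\nabla\CQ(u).
\end{equation}

Define the frequency scale $N(t)>0$ by
\[
\int\frac{|\xi|^2-N(t)^2}{|\xi|^2+N(t)^2}\,|\xi|^2|\hat u(t,\xi)|^2\,d\xi=0 .
\]
It depends continuously on $u(t)\in\dot H^1\setminus\{0\}$. It is covariant under scaling and invariant under the other symmetries. Compactness gives a bounded non-decreasing function $\omega$ with $\omega(0^+)=0$ such that
\begin{equation}\label{AP1}
\|\nabla u_{\le M}(t)\|_2+M\|u_{>M}(t)\|_2\le\omega(M/N(t)).
\end{equation}
Compactness and Fatou's lemma also give $c_0>0$ such that, for $M\le c_0N(t)$,
\begin{equation}\label{AP2}
\|u_{>M}(t)\|_2^2\gtrsim N(t)^{-2},\qquad\iint\frac{|u_{>M}(t,x)|^2|u_{>M}(t,y)|^2}{|x-y|^3}\,dx\,dy\gtrsim N(t)^{-1}.
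\end{equation}
These bounds hold for all rescalings of $u$, with the same constants. Below, constants may depend on $u$, but not on the rescaling or on the compact interval $I\subset I^*$. Put
\[
K=\int_I\frac{dt}{N(t)},\qquad N_-=\min_IN,\qquad N_+=\max_IN,\qquad\omega^*=\sup_{M\ge1}M^{-3/2}\omega(M/N_+).
\]
Note that $\omega^*\ls1$, and that $\omega^*\to0$ as $N_+\to\infty$.

\textbf{(Step 1. Long-time Strichartz estimate)} Let
\[
A(M)=\|\nabla u_{\le M}\|_{L^2(I;L^4)},\qquad B=\sup_{M\ge1}M^{-3/2}A(M)<\infty .
\]
We claim that
\begin{equation}\label{LTS}
B\ls\omega^*+K^{1/2}.
\end{equation}
The endpoint case of \eqref{Str} gives $A(M)\ls\omega(M/N_+)+\|\nabla\LP_{\le M}F(u)\|_{L^2L^{4/3}}$. For a large dyadic $L$, write
\[
F(u)=F(u_{\le LM})+\sum_{M'>LM}\big(F(u_{\le M'})-F(u_{\le M'/2})\big).
\]
Each summand consists of trilinear terms with one entry $u_{M'}$ and two entries bounded in $\dot H^1$. We have $u_{M'}=\nabla\cdot\Xi$ with $\|\Xi\|_4\ls M'^{-2}\|\nabla u_{\le M'}\|_4$. By the Leibniz rule, each term is the divergence of a function in $L^{4/3}$ plus a function in $L^1$, both of norm $\ls\|\Xi\|_4$. By Bernstein's inequality, the summand contributes $\ls(M/M')^2A(M')$.

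Next, $\|\nabla F(u_{\le LM})\|_{4/3}\ls\|\nabla u_{\le LM}\|_2^2\|\nabla u_{\le LM}\|_4$. Fix a small $c>0$. When $LM\le cN(t)$, this is $\ls\omega(c)^2\|\nabla u_{\le LM}\|_4$. At the remaining times it is $\ls LM$, and these times form a set of measure at most $KLM/c$. Altogether,
\[
B\ls\omega^*+\big(L^{-1/2}+\omega(c)^2L^{3/2}\big)B+L^{3/2}(K/c)^{1/2}.
\]
Choosing $L$ large and then $c$ small proves \eqref{LTS}.

\textbf{(Step 2. Bounds on the error terms)} Let $\ell=u_{\le1}$ and $v=u_{>1}$, and put
\[
m(t)=\|\nabla\ell\|_4^2+\|v\|_{8/3}^4+\|v\|_3^4 .
\]
For $M>1$ we have $\|u_M\|_{L^4L^{8/3}}^2\le\|u_M\|_{L^2L^4}\|u_M\|_{L^\infty L^2}\ls M^{-1/2}B$. By Bernstein's inequality, $\|u_M\|_{L^4L^3}\ls M^{-1/12}B^{1/2}$. Summing over $M$,
\begin{equation}\label{m}
\int_Im(t)\,dt\ls B^2 .
\end{equation}
At each time, $\|v\|_{H^1}\ls1$ and $\|\ell\|_8^2\ls\|\nabla\ell\|_2\|\nabla\ell\|_4$. Hence
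\begin{equation}\label{e1}
\|\ell\|_8+\|\ell\|_\infty+\|\nabla\ell\|_\infty\ls m^{1/4},\qquad\|\nabla F(\ell)\|_2\ls\big\||\ell|^2\nabla\ell\big\|_2\ls m .
\end{equation}
Let $H=F(u)-F(\ell)$. Then $|H|\ls|v|^3+|\ell|^2|v|$, so that $\|H\|_{L^1+L^{8/5}}\ls m^{3/4}$ and
\begin{equation}\label{e2}
\|\LP_{\le1}H\|_{8/5}+\|\nabla\LP_{\le1}H\|_{8/5}\ls m^{3/4}.
\end{equation}
The function $v$ solves
\[
i\partial_tv+\Delta v=\Phi:=\LP_{>1}F(u)=\LP_{>1}F(\ell)+H-\LP_{\le1}H .
\]
By \eqref{alg}, $\im\langle v,H\rangle=\im\langle v,H-F(v)\rangle=O(|\ell||v|^3+|\ell|^2|v|^2)$. Therefore
\begin{equation}\label{mass}
\|\im\langle v,\Phi\rangle\|_1\ls\|v\|_2\|\nabla F(\ell)\|_2+\|\ell\|_\infty\|v\|_3^3+\|\ell\|_8^2\|v\|_{8/3}^2+\|v\|_{8/3}\|\LP_{\le1}H\|_{8/5}\ls m .
\end{equation}

Define the bracket $\{\varphi,\psi\}=\re(\langle\varphi,\nabla\psi\rangle-\langle\psi,\nabla\varphi\rangle)$. By \eqref{alg}, $\{F(u),u\}=-\frac12\nabla\CQ(u)$, and similarly for $\ell$. Thus
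\begin{equation}\label{bracket}
\{\Phi,v\}=-\tfrac12\nabla\big(\CQ(u)-\CQ(\ell)\big)-\{H,\ell\}-\{\LP_{\le1}F(u),v\}.
\end{equation}
Fix $y\in\R^4$ and let $\nu=\frac{x-y}{|x-y|}$, so that $\nabla_x\cdot\nu=\frac3{|x-y|}$. Integration by parts gives
\[
\Big|\int\nu\cdot\{\varphi,\psi\}\,dx\Big|\ls\int|\varphi|\Big(|\nabla\psi|+\frac{|\psi|}{|x-y|}\Big)dx,
\]
and the same bound with $\varphi$ and $\psi$ exchanged. We estimate the three terms of \eqref{bracket} in turn.
\begin{itemize}
\item For the first, $\CQ(u)-\CQ(\ell)\ge\CQ(v)-C(|\ell||v|^3+|\ell|^3|v|)$, and $\CQ(v)\ge0$.
\item For the second, $|H||\ell|\ls|\ell||v|^3+|\ell|^3|v|$, and $\int|H||\nabla\ell|\ls m$ by \eqref{e1}.
\item For the third, Hardy's inequality in $L^2$ and in $L^{8/5}$ gives the bound $\|v\|_2\|\nabla F(\ell)\|_2+\|v\|_{8/3}\|\nabla\LP_{\le1}H\|_{8/5}\ls m$.
\end{itemize}
Hardy's inequality also gives $\int\frac{|\ell|^3|v|}{|x-y|}\,dx\ls\|v\|_2\|\nabla|\ell|^3\|_2\ls m$. We conclude that
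\[
\int\nu\cdot\{\Phi,v\}\,dx\ge-Cm-C\int\frac{|\ell||v|^3}{|x-y|}\,dx .
\]
Finally, $\sup_x\int\frac{|v(y)|^2}{|x-y|}\,dy\ls\|v\|_2\|\nabla v\|_2$ and $\|\ell\|_\infty\|v\|_3^3\ls m$. Hence
\begin{equation}\label{mom}
\iint|v(y)|^2\,\nu\cdot\{\Phi,v\}(x)\,dx\,dy\ge-C\|v\|_2\,m .
\end{equation}

\textbf{(Step 3. Interaction Morawetz estimate)} Let $j=2\im\langle v,\nabla v\rangle$. The local conservation laws are
\begin{align*}
\partial_t|v|^2+\nabla\cdot j&=2\im\langle v,\Phi\rangle,\\
\partial_tj_k&=\partial_k\Delta|v|^2-4\textstyle\sum_i\partial_i\re\langle\partial_kv,\partial_iv\rangle+2\{\Phi,v\}_k .
\end{align*}
Put $\mathcal M(t)=\iint|v(y)|^2\,\nu\cdot j(x)\,dx\,dy$, so that $|\mathcal M|\ls\|v\|_2^3$. In $\R^4$ we have $-\Delta\Delta|x|=3|x|^{-3}$, and the Hessian of $|x|$ is non-negative. For every unit vector $e$,
\[
|e\cdot j(x)|\,|e\cdot j(y)|\le2\big(|v(y)|^2|\partial_ev(x)|^2+|v(x)|^2|\partial_ev(y)|^2\big).
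\]
So the terms in $\mathcal M'$ that contain this Hessian have a non-negative sum, and
\[
\mathcal M'\ge3\iint\frac{|v(x)|^2|v(y)|^2}{|x-y|^3}+2\iint|v(y)|^2\,\nu\cdot\{\Phi,v\}(x)-2\|\im\langle v,\Phi\rangle\|_1\|j\|_1 .
\]
The time-integrated inequality is justified by smoothing $\Phi\in L^1(I;H^1)$ and the data of $v$ in $H^1$.

Suppose that $N_-\ge1/c_0$, and let $\epsilon=\omega(1/N_-)$. Then $\|v\|_2\le\epsilon$ on $I$. By \eqref{AP2}, \eqref{mass}, \eqref{mom}, \eqref{m} and \eqref{LTS},
\[
K\ls\epsilon^3+\epsilon B^2\ls\epsilon(1+K).
\]
Hence there is $\beta_0\ge1/c_0$ such that $K\le1$ when $N_-=\beta_0$. The product $KN_-^3$ is scale invariant. So, for every compact $I$ and every rescaling,
\begin{equation}\label{K}
K\le(\beta_0/N_-)^3 .
\end{equation}

\textbf{(Step 4. Conclusion)} Rescale so that $N_-=\beta\ge\beta_0$. At a time when $N(t)=N_-$, we have $\|v\|_2^2\gtrsim\beta^{-2}$ by \eqref{AP2}. At a time when $N(t)=N_+$, we have $\|v\|_2\le\omega^*$ by \eqref{AP1}. By \eqref{mass} and \eqref{m}, $\|v\|_2^2$ varies on $I$ by at most $CB^2$. With \eqref{LTS} and \eqref{K}, this gives
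\[
\beta^{-2}\ls(\omega^*)^2+\beta^{-3}.
\]
Fix $\beta$ large. Then $\omega^*\gtrsim1$, and so $N_+\ls1$.

Thus $N_+/N_-$ is bounded independently of $I$. For the original solution this means that $N(t)$ is bounded above and below on $I^*$. By \eqref{K}, $|I|\le KN_+$ is bounded, so $t^*=\sup I^*$ is finite. Let $t_n\uparrow t^*$. Along a subsequence, $u(t_n)$ converges modulo translations and isometries. By (a) and (c), $u$ extends to $[t_n,t_n+\tau]$ with $\tau>0$ independent of $n$. This contradicts the definition of $t^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Call $E$ \emph{good} if there are $T,\Lambda>0$ such that every solution for $W=w$ with energy at most $E$ has size at most $\Lambda$ on each interval of length at most $T$. By (a) and (b), it suffices to show that every $E$ is good. Small values are good. Suppose that the supremum $E_*$ of the good values is finite.

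Then there are solutions $u_n$ with energy at most $E_*+\frac1n$ and size at least $n$ on intervals of length at most $\frac1n$. Lemma \ref{lem:conc} gives a concentration at frequencies $M_n\to\infty$. Translating and rescaling it to frequency $1$ puts us in the case (B), and we apply Lemma \ref{lem:profile}.

By $(i)$, $\CE_n(r_n)\le E_*-\frac12\CE_\infty(\phi)$ for large $n$, and this value is good. Undoing the scaling, we see that the solutions with data $r_n$ exist and have bounded size on the intervals in question. By Proposition \ref{prop:limit}, the solution with data $\phi$ is global and has finite size. Now $(ii)$ bounds the size of $u_n$, a contradiction. \qed

\section{Global well-posedness: proof of the main theorem}\label{sec:proof}

Fix $\gamma_0\in\CK_f$ with $\CF(\gamma_0)\le E$. Let $Y$ and $Z_0$ be as in Section \ref{sec:linear}.

\subsection{The regularized equation}
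Let $w_n=\eta_n*w$, where $\hat\eta_n=e^{-|\xi|^2/n^2}$. The corresponding free energy satisfies $\CH\le\CF_n\le\CF$.

\begin{lemma}\label{lem:reg}
Equation \eqref{NLH} with interaction $w_n$ and data $\gamma_0$ has a global solution $\gamma_n$. Its potential $V_n=w_n*\varrho_{\gamma_n}$ is smooth, and $\CH(\gamma_n(t))\le\CF_n(\gamma_n(t))=\CF_n(\gamma_0)\le E$.
\end{lemma}

\begin{proof}
Convolution with $w_n$ maps $L^1+L^2$ to every $H^k$. Consider \eqref{Z} with
\[
V=w_n*\big((|Y|^2-\rho_f)+2\re\langle Y,Z\rangle+|Z|^2\big).
\]
By \eqref{Y}, its right side is Lipschitz in $Z$ on bounded subsets of $L^2$. So it has a solution in $C_tL^2_x$ that continues as long as $\|Z\|_2$ stays bounded. The potential $V$ is smooth, and $\gamma_n=U_V\gamma_0U_V^*$ has density $|Y+Z|^2$. By the continuity equation in Proposition \ref{prop:var},
\[
\frac d{dt}\,\frac12\|\hat w_n(D)^{1/2}\varrho_{\gamma_n}\|_2^2=\int\nabla V\cdot j\,dx .
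\]
The same proposition then shows that $\CF_n$ is conserved. Hence $\CH(\gamma_n)\le E$ and $\|V\|_2\le C(E)$. Since $\frac d{dt}\|Z\|_2\le C_f\|V\|_2$, the solution is global.
\end{proof}

\subsection{Uniform bounds}
We write $\varrho_n$ and $\zeta_n$ for the functions associated with $\gamma_n$.

\begin{lemma}\label{lem:unif}
There are $T,A>0$, depending on $\gamma_0$ only through $E$, such that on $I=[-T,T]$, for all large $n$ and all $k\ge1$,
\[
\|V_n\|_{\CV(I)}+\|\zeta_n\|_{L^{q_1}L^{r_1}}\le A,\qquad\|\eta_k*\varrho_n-\varrho_n\|_{L^2_t(L^2+L^p)}\le Ak^{-\theta}.
\]
In the case \textup{(Crit)} one can take $\theta=1$, and $\|\varrho_n\|_{L^2(I;H^1)}\le A$.
\end{lemma}

\begin{proof}
In the case (Sub) this follows from \eqref{sub}, with $T=1$. In the case (Crit) it suffices to bound $\varrho_n$ in $L^2H^1$.

We have $\|\nabla Z_0\|_2\le2E^{1/2}$. Let $v$ be the solution with data $Z_0$ given by Theorem \ref{thm:crit}, on $[-T_0,T_0]$ and with bound $\Lambda$. By \eqref{4D} and Sobolev's inequality, there is $A_0=A_0(E)$ such that, on intervals of length at most $1$,
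\[
\|z\|_X+\|z\|_{L^\infty\dot H^1}\le\Lambda+1\quad\Longrightarrow\quad\||z|^2\|_{L^2H^1}\le A_0-1 .
\]
Let $T\le\min(T_0,\frac12)$ and $c_w=1+\|\hat w\|_\infty$. Suppose that $\|V_n\|_{L^2(J;H^1)}\le2c_wA_0$ on some interval $J=[-\tau,\tau]$ with $\tau\le T$. By Proposition \ref{prop:key}, $z=U_{V_n}(t,0)Z_0$ satisfies
\[
\|z\|_{X(J)}\le C(E),\qquad\varrho_n=|z|^2+R,\qquad\|R\|_{L^2(J;H^1)}\le C(E)T^{1/2}.
\]
So $z$ solves \eqref{W} with $W=w_n$ up to the error $(w_n*R)z$, whose $\CN(J)$ norm is at most $C(E)T^{1/2}$.

The function $v$ solves the same equation up to the error $((w-w_n)*|v|^2)v$. This tends to $0$ in $\CN$ by \eqref{4D} and dominated convergence, since $|v|^2\in L^2\dot H^1$. We apply (c) twice, to compare both $z$ and $v$ with the exact solution that has data $Z_0$. If $T=T(E)$ is small and $n\ge n_0(\gamma_0)$, we get $\|z-v\|_X+\|z-v\|_{L^\infty\dot H^1}\le1$ on $J$.

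Hence $\|\varrho_n\|_{L^2(J;H^1)}\le A_0$, after decreasing $T(E)$ if necessary. It follows that $\|V_n\|_{L^2(J;H^1)}\le c_wA_0$. This norm is continuous in $\tau$, so the bounds hold on all of $[-T,T]$.
\end{proof}

\subsection{Difference estimate and uniqueness}

\begin{lemma}\label{lem:diff}
Let $\gamma^1,\gamma^2$ be solutions on a compact interval $I\ni0$ with the same data $\gamma_0$, and with interactions $w^1,w^2\in\{w,w_1,w_2,\dots\}$. Suppose that their norms in \eqref{class} are at most $A$. Let $Z^i$ solve \eqref{Z} with the potential $V^i$ of $\gamma^i$. Then
\[
\|Z^1-Z^2\|_{\CS(I)}+\|V^1-V^2\|_{L^2_t(L^2\cap L^{p'})}\le C(A,|I|)\,\|(w^1-w^2)*\varrho_{\gamma^2}\|_{L^2_t(L^2\cap L^{p'})}.
\]
\end{lemma}

\begin{proof}
Let $u^i=Y+Z^i$, $\delta=Z^1-Z^2$ and $\mathcal R=(w^1-w^2)*\varrho_{\gamma^2}$. Then $\delta(0)=0$ and
\[
i\partial_t\delta+\Delta\delta=V^1\delta+(V^1-V^2)u^2,\qquad V^1-V^2=w^1*(|u^1|^2-|u^2|^2)+\mathcal R .
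\]
Put $\zeta=\zeta_{\gamma^1}+\zeta_{\gamma^2}$, so that $|u^i|\le C_f+\zeta$. On a subinterval $J$, let $\sigma=|J|^{1/2}+\|\zeta\|_{L^{q_1}(J;L^{r_1})}$. We have $\big||u^1|^2-|u^2|^2\big|\ls(1+\zeta)|\delta|$. By \eqref{exp} and \eqref{wmap},
\begin{align*}
\|V^1-V^2\|_{L^2(L^2\cap L^{p'})}&\ls\sigma\|\delta\|_{\CS(J)}+\|\mathcal R\|_{L^2(L^2\cap L^{p'})},\\
\|(V^1-V^2)u^2\|_{L^1L^2+L^{q'}L^{r'}}&\ls\sigma\|V^1-V^2\|_{L^2(L^2\cap L^{p'})}.
\end{align*}
For $t_J\in J$, \eqref{Str} therefore gives
\[
\|\delta\|_{\CS(J)}\ls\|\delta(t_J)\|_2+\big(\|V^1\|_{\CV(J)}+\sigma^2\big)\|\delta\|_{\CS(J)}+\sigma\|\mathcal R\|_{L^2(L^2\cap L^{p'})}.
\]
Split $I$ into $C(A,|I|)$ intervals on which the middle term can be absorbed, and iterate.
\end{proof}

Taking $w^1=w^2=w$ and using \eqref{class}, we obtain $V^1=V^2$. This proves uniqueness.

\subsection{Construction of the solution}
Let $Z_n$ correspond to $\gamma_n$. By Lemma \ref{lem:unif} and \eqref{wmap},
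\[
(w_n-w_k)*\varrho_k=w*\big((\eta_n-\eta_k)*\varrho_k\big)\to0\quad\text{in }L^2_t(L^2\cap L^{p'})\text{ as }n,k\to\infty .
\]
By Lemma \ref{lem:diff}, $Z_n\to Z$ in $\CS(I)$ and $V_n\to V$ in $L^2_t(L^2\cap L^{p'})$, on $I=[-T,T]$. The uniform bounds give $V\in\CV(I)$, and $Z$ solves \eqref{Z}. So $\gamma(t)=U_V(t,0)\gamma_0U_V(t,0)^*$ has density $|Y+Z|^2$.

For each $t$, $\varrho_n(t)$ converges to $\varrho_{\gamma(t)}$ in $L^1_{\rm loc}$, and it is bounded in $L^2+L^p$. It therefore converges weakly in $L^2+L^p$. Consequently $V=w*\varrho_\gamma$, and
\[
\|\hat w(D)^{1/2}\varrho_{\gamma(t)}\|_2\le\liminf_{n\to\infty}\|\hat w_n(D)^{1/2}\varrho_n(t)\|_2 .
\]
In the case (Crit), also $\varrho_\gamma\in L^2(I;H^1)$.

Fix $t$. Every subsequence has a further subsequence along which $Z_{n,\lambda}(t)\to Z_\lambda(t)$ in $\FS^2$ for almost every $\lambda$. For such $\lambda$, the projections $\one(\gamma_n(t)>\lambda)=(Y_\lambda+Z_{n,\lambda})(Y_\lambda+Z_{n,\lambda})^*$ converge in norm to $P_\lambda(t)$. Lower semicontinuity of $e_\lambda$ and Fatou's lemma give $\CH(\gamma(t))\le\liminf\CH(\gamma_n(t))$. Thus $\gamma$ is a solution on $I$, and
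\begin{equation}\label{ineq}
\CF(\gamma(t))\le\liminf_{n\to\infty}\CF_n(\gamma_0)\le\CF(\gamma_0)\qquad\text{for }|t|\le T(E).
\end{equation}

\subsection{Conservation law and global existence}
Let $|t_1|\le T(E)$. Since $\CF(\gamma(t_1))\le E$, the construction can be restarted at time $t_1$. The new solution is defined on an interval that contains $0$, and by uniqueness it agrees with $\gamma$. So \eqref{ineq} also gives $\CF(\gamma_0)\le\CF(\gamma(t_1))$, and $\CF$ is conserved. The time $T$ depends only on $E$, so iteration extends the solution to $\R$. This proves Theorem \ref{main}. \qed

\appendix
\section{Comparison with the Lewin--Sabin entropy}\label{app}

Let $S$ be $\CH$-admissible. For matrices, put $\CH_S(A|B)=-\Tr(S(A)-S(B)-S'(B)(A-B))$. For operators, Lewin and Sabin define $\CH_S(A|B)=\lim_k\CH_S(A_k|B_k)$. Here $A_k$ and $B_k$ are the compressions of $A$ and $B$ to an increasing sequence of finite-dimensional subspaces with dense union. They prove that this sequence is non-decreasing whenever $-S'$ is operator monotone. They also prove that $A-B\in\FS^2$ if the limit is finite and $S'$ is not constant \cite[Theorems 1--3]{LS1}.

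\begin{lemma}\label{lem:LS}
If $0\le\gamma\le1$ and $\gamma-\gamma_f\in\FS^2$, then $\CH_S(\gamma|\gamma_f)=\CH(\gamma)$.
\end{lemma}

\begin{proof}
Let $A=\gamma$, $B=\gamma_f$ and $Q=A-B$. Then $S'(B)=-\Delta$, $\Pi_\lambda=\one(B>\lambda)$, and $B$ has no eigenvalues. The maps $O\mapsto AO$ and $O\mapsto OB$ are commuting self-adjoint operators on $\FS^2$. Let $\sigma(da,db)$ be their joint spectral measure on $[0,1]^2$ in the vector $Q$.

This measure gives no mass to the diagonal. Indeed, if $O\in\FS^2$ and $AO=OB$, then the compact operator $O^*O$ commutes with $B$, and so it vanishes.

Let $\alpha,\beta$ be intervals at positive distance. The operator $O=\one_\alpha(A)\one_\beta(B)$ solves
\[
AO-OB=\one_\alpha(A)Q\one_\beta(B).
\]
This Sylvester equation has only one bounded solution with $O=\one_\alpha(A)O\one_\beta(B)$. Hence $O$ is obtained by applying the function $(a-b)^{-1}\one_{\alpha\times\beta}$ of the two commuting maps to $Q$. By monotone convergence,
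\[
e_\lambda=\iint\big(\one_{b\le\lambda<a}+\one_{a\le\lambda<b}\big)\frac{|S'(b)-S'(\lambda)|}{(a-b)^2}\,d\sigma .
\]
Integrating in $\lambda$ and using Taylor's formula, we get
\[
\CH(\gamma)=\iint\Theta_S\,d\sigma,\qquad\Theta_S(a,b)=-\int_0^1(1-s)S''(b+s(a-b))\,ds .
\]
An expansion in eigenvectors shows likewise that $\CH_S(A_k|B_k)=\iint\Theta_S\,d\sigma_k$, where $\sigma_k$ is the measure associated with $A_k$ and $B_k$. With $Q_k=A_k-B_k$, the moments $\Tr(Q_kA_k^iQ_kB_k^j)$ of $\sigma_k$ converge to those of $\sigma$. So $\sigma_k\to\sigma$ weakly.

By L\"owner's theorem, $S''=\int_{(-1,1)}S_\tau''\,d\pi(\tau)$ for a finite positive measure $\pi$, where $S_\tau''(x)=-(1-\tau(2x-1))^{-2}$. There is no mass at $\tau=\pm1$, because $S$ is bounded. Each $\Theta_{S_\tau}$ is continuous on $[0,1]^2$, and each $-S_\tau'$ is operator monotone. Hence $\iint\Theta_{S_\tau}\,d\sigma_k$ increases to $\iint\Theta_{S_\tau}\,d\sigma$. Monotone convergence in the $\tau$ integral completes the proof.
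\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The measure $w$ satisfies (Sub) if $d=2,3$ and (Crit) if $d=4$. If $\CH_S(\gamma_0|\gamma_f)<\infty$, then $\gamma_0-\gamma_f\in\FS^2$, and $\gamma_0\in\CK_f$ by Lemma \ref{lem:LS}. Let $\gamma(t)$ be the solution given by Theorem \ref{main}. Duhamel's formula gives
\[
\|(U_V(t,0)-e^{it\Delta})\gamma_f\|_{\FS^2}\ls\|V\|_{L^1_tL^2_x}\|f(|\xi|^2)\|_{L^2_\xi}<\infty .
\]
It follows that $\gamma(t)-\gamma_f\in\FS^2$, and so $\CH_S(\gamma(t)|\gamma_f)=\CH(\gamma(t))$ for all $t$. Conversely, by the same lemma, a solution with locally bounded $\CH_S$ is a solution in the sense of Definition \ref{def:sol}. It is therefore unique.
\end{proof}

\end{document}
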